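\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{construct}[theo]{Construction}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ib}{\mathbf i}

\title{An arboricity condition for perfect tilings of multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be any graph, and let $m_1(H)$ be its fractional arboricity. We prove that a spanning subgraph of the $n$-fold blow-up of $H$ has a perfect tiling by transversal copies of $H$ whenever each of its bipartite pairs has minimum degree at least $(1-\frac{1}{2m_1(H)})n+O(1)$. More generally, the degrees may vary from pair to pair, subject only to the inequalities defining the forest polytope. This derives the thresholds for cliques and for cycles from one formula, and proves a conjecture of Ergemlidze and Molla. For cycles of length at least four we determine the threshold exactly for large $n$, which proves the conjecture of Fischer and H\"aggkvist for large $n$.
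\end{abstract}

\section{Introduction}

\subsection{Motivation}

How large must the minimum degree of a graph be before its vertices can be covered by disjoint copies of a given graph $H$? The Hajnal--Szemer\'edi theorem~\cite{HSz} answers this for cliques, and K\"uhn and Osthus~\cite{KO} answered it for every $H$ up to an additive constant.

The multipartite theory began with a conjecture of Fischer~\cite{F}: an $r$-partite graph with classes of size $n$ should have a perfect $K_r$-tiling if every vertex has at least $(1-1/r)n$ neighbours in every other class. For large $n$ this holds apart from one family of exceptions. This was shown by Magyar and Martin~\cite{MM} for $r=3$, by Martin and Szemer\'edi~\cite{MSz} for $r=4$, and by Keevash and Mycroft~\cite{KM} in general; asymptotic versions appear in~\cite{KMgeo,LM}. Martin and Skokan~\cite{MS} replaced $K_r$ by an arbitrary $r$-chromatic graph, and Martin, Mycroft and Skokan~\cite{MMS} found the asymptotic threshold for every such graph with $r\ge3$.

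These results impose the same condition on every pair of classes. The symmetry matters in the proofs: the key lemma of~\cite{MMS}, for example, averages a greedy construction over all $r!$ orderings of the classes. We study the problem without this symmetry.

Let $H$ be a graph on $[r]=\{1,\dots,r\}$ with at least one edge. An \emph{$H$-partite graph} $G$ has vertex classes $V_1,\dots,V_r$, and edges only in the pairs $(V_i,V_j)$ with $ij\in E(H)$. Write $\delta_{ij}(G)$ for the minimum degree of $G[V_i,V_j]$, and put $\delta^*(G):=\min_{ij\in E(H)}\delta_{ij}(G)$. A \emph{transversal copy} of $H$ consists of vertices $x_i\in V_i$, $i\in[r]$, with $x_ix_j\in E(G)$ for all $ij\in E(H)$. A \emph{perfect transversal $H$-tiling} is a partition of $V(G)$ into such copies.

For forests, Hall's theorem shows that the threshold is $n/2$. Cycles are already difficult. H\"aggkvist (see~\cite{J}) conjectured that $\delta^*(G)\ge(1+\frac1k)\frac n2+1$ forces a perfect transversal $C_k$-tiling, and Fischer~\cite{F} independently made a similar conjecture in 1999. Ergemlidze and Molla~\cite{EM} proved this with an error term $o(n)$. They conjectured that only the average of the $k$ minimum degrees matters, provided each is at least $n/2$, and proved this for $k=3$.

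For general $H$, the closest work we know concerns packings of correspondence colourings, where the non-edges of each pair form a matching. Cambie, Cames van Batenburg, Davies and Kang gave a bound in terms of degeneracy~\cite{CCDK1} and a fractional bound in terms of maximum degree~\cite{CCDK2}. Cambie, Cames van Batenburg and Zhu studied small maximum average degree~\cite{CCZ1} and, very recently, arboricity~\cite{CCZ2}.

\subsection{Main results}

The \emph{fractional arboricity} of $H$ is
\[
m_1(H):=\max_{S\subseteq[r],\ |S|\ge2}\frac{e(H[S])}{|S|-1}.
\]

\begin{theo}\label{theo:uniform}
For every graph $H$ with at least one edge there is a constant $C$ such that every $H$-partite graph $G$ with classes of size $n$ and
\[
\delta^*(G)\ge\Big(1-\frac1{2m_1(H)}\Big)n+C
\]
has a perfect transversal $H$-tiling.
\end{theo}

The coefficient of $n$ is $\frac12$ for forests, $1-\frac1r$ for $K_r$, and $\frac12(1+\frac1k)$ for $C_k$. It is less than $\frac56$ for every planar graph. Theorem~\ref{theo:uniform} is best possible up to the value of $C$ whenever $m_1(H)$ is attained by a clique or a cycle. For every $H$, the term $1/(2m_1(H))$ is optimal up to a factor logarithmic in $m_1(H)$; see Section~\ref{sec:construct}.

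Theorem~\ref{theo:uniform} is the case $d_{ij}=1/(2m_1(H))$ of our main result.

\begin{theo}\label{theo:main}
Let $H$ be a graph on $[r]$, and give its edges positive weights $d_{ij}=d_{ji}$ such that
\begin{equation}\label{eq:forest}
\sum_{ij\in E(H[S])}d_{ij}\le\frac{|S|-1}{2}\qquad\text{for every non-empty }S\subseteq[r].
\end{equation}
Then there is a constant $C=C(H,d)$ such that every $H$-partite graph $G$ with classes of size $n$ and $\delta_{ij}(G)\ge(1-d_{ij})n+C$ for all $ij\in E(H)$ has a perfect transversal $H$-tiling.
\end{theo}

Condition~\eqref{eq:forest} says that $2d$ lies in the forest polytope of $H$. As we show in Section~\ref{sec:construct}, it is the weakest sufficient condition which is convex and invariant under relabelling the classes.

For cycles we remove the constant altogether.

\begin{theo}\label{theo:cycle}
For every $k\ge4$ there is $n_0$ such that, for $n\ge n_0$, every $C_k$-partite graph $G$ with classes of size $n$ and $\delta^*(G)\ge(1+\frac1k)\frac n2$ has a perfect transversal $C_k$-tiling. The degree condition is best possible for every $n\ge n_0$.
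\end{theo}

Together with~\cite{MM}, this proves the Fischer--H\"aggkvist conjecture for large $n$, and shows that only triangles need the term $+1$. The conjecture of Ergemlidze and Molla follows from Theorem~\ref{theo:main} by the contraction argument of~\cite{EM}.

\begin{cor}\label{cor:EM}
Let $k\ge3$ and $\alpha>0$, and let $n$ be sufficiently large. Let $G$ be $C_k$-partite with classes of size $n$. If $\delta_{i,i+1}(G)\ge n/2$ for all $i\in\Z_k$ and $\sum_i\delta_{i,i+1}(G)\ge(\frac{k+1}2+\alpha)n$, then $G$ has a perfect transversal $C_k$-tiling.
\end{cor}

\begin{proof}
Put $s_i:=\delta_{i,i+1}(G)/n-\frac12$ and $\gamma:=\alpha/(2k)$. In each pair with $s_i<2\gamma$, take a perfect matching by Hall's theorem and contract it, discarding the other edges of the pair. For each remaining pair choose a multiple $s_i'$ of $\gamma$ in $[s_i-2\gamma,s_i-\gamma]$. Then $0\le s_i'<\frac12$ and $\sum s_i'\ge\frac12$, so at least two pairs remain.

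If exactly two remain, they are bipartite graphs on the same two classes. Their intersection has minimum degree at least $n/2$, and Hall's theorem finishes the proof. Otherwise the weights $\frac12-s_i'$ satisfy~\eqref{eq:forest} on the contracted cycle. There are finitely many possible weightings, and each degree condition holds with $\gamma n$ to spare, so Theorem~\ref{theo:main} applies.
\end{proof}

The main new ingredient is a fractional form of Theorem~\ref{theo:main} with no error term, Theorem~\ref{theo:coupling}. We prove it in Section~\ref{sec:prelim}, along with some other tools. Theorem~\ref{theo:main} is deduced in Section~\ref{sec:main}. Theorem~\ref{theo:cycle} is proved in Section~\ref{sec:cycle}, by analysing when the fractional argument is nearly tight.

\subsection{Notation}

We write $x\ll y$ if $x$ is sufficiently small in terms of $y$, and ignore rounding where it is harmless. Both main proofs consider a sequence of counterexamples with $n\to\infty$. Asymptotic notation refers to this sequence, whose index we suppress. Statements are made for all sufficiently late terms, and we pass to subsequences freely. `With high probability' means with probability $1-o(1)$.

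A \emph{fractional matching} of a hypergraph is a non-negative weighting $f$ of its edges with total weight at most $1$ at each vertex. It is \emph{perfect} if equality always holds. In $r$-partite $r$-graphs with classes of size $n$, we call $f$ \emph{spread} if $\max_ef(e)=O(n^{1-r})$. In that case the edges containing two given vertices have total weight $O(1/n)$. Hence any family of edges through $v$ of weight $\Omega(1)$ has a member avoiding any given set of $o(n)$ other vertices. We abbreviate $Y\cup\{x\}$ to $Y+x$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fractional tilings via contraction and duality}

For the induction to work we must allow $d_{ij}\ne d_{ji}$. Let $d$ be a non-negative $r\times r$ matrix with zero diagonal, and put $d(S):=\sum_{i\in S}\sum_{j\in S}d_{ij}$. Call $d$ \emph{admissible} if $d(S)\le|S|-1$ for every non-empty $S\subseteq[r]$. For symmetric $d$ this is~\eqref{eq:forest}, where we set $d_{ij}=0$ for $ij\notin E(H)$.

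A \emph{$d$-system} consists of disjoint finite probability spaces $(V_i,\mu_i)$, $i\in[r]$, and a symmetric relation of \emph{conflict} between points of different spaces. We require that, for each $x\in V_i$, the points of $V_j$ in conflict with $x$ have measure at most $d_{ij}$. A tuple in $\prod_iV_i$ is \emph{compatible} if no two of its entries conflict. A distribution $\pi$ on compatible tuples is \emph{$K$-bounded} if $\pi(x_1,\dots,x_r)\le K\prod_i\mu_i(x_i)$ for all tuples. It is a \emph{coupling} if its marginals are $\mu_1,\dots,\mu_r$.

\begin{theo}\label{theo:coupling}
For every admissible matrix $d$ there is $K=K(d)$ such that every $d$-system has a $K$-bounded coupling.
\end{theo}

As in~\cite{MMS}, we use duality and sort each class by its dual weights. Instead of averaging over orderings, we then move mass between two classes until a smaller problem appears, in the spirit of pipage rounding~\cite{AS}.

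\begin{proof}
Call $d$ \emph{good} if the conclusion holds. We use induction on $r$, the case $r=1$ being trivial. Call $S$ \emph{tight} if $|S|\ge2$ and $d(S)=|S|-1$, and let $\beta_j:=\sum_id_{ij}$. Any choice of one point from each other space rules out measure at most $\beta_j$ in $V_j$. We begin with two reductions.

\smallskip\noindent(a) \emph{If some $S\ne[r]$ is tight, then $d$ is good.}
By induction the spaces indexed by $S$ have a $K'$-bounded coupling $\pi_S$. Replace them by a single space, consisting of their compatible tuples with measure $\pi_S$. Let a tuple conflict with an outside point if one of its entries does. By the union bound this is a $d'$-system, where the new index $0$ has $d'_{0j}=\sum_{i\in S}d_{ij}$ and $d'_{j0}=\sum_{i\in S}d_{ji}$, and the other entries are unchanged. For $T\subseteq[r]\sm S$ we have
\[
d'(T+0)=d(T\cup S)-d(S)\le|T|,
\]
so $d'$ is admissible. By induction the new system has a $K''$-bounded coupling. This is a $K'K''$-bounded coupling of the original system.

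\smallskip\noindent(b) \emph{If some $\beta_j=0$, then $d$ is good.}
Points of positive measure in $V_j$ have no conflicts, so we take the product of $\mu_j$ with a coupling of the other spaces.

\smallskip
Increasing entries of $d$ only enlarges the class of $d$-systems. We may therefore scale a non-zero $d$ up until some set is tight. By (a), it remains to treat matrices with $d([r])=r-1$. For these we use a second induction, on the number of $j$ with $\beta_j<1$. Assume that neither (a) nor (b) applies. Since $\sum_j(1-\beta_j)=1$ and every term is less than $1$, at least two terms are positive. Say $0<\beta_1,\beta_2<1$.

Obtain $d^s$ from $d$ by multiplying column $1$ by $\lambda_1:=1+s/\beta_1$ and column $2$ by $\lambda_2:=1-s/\beta_2$. These columns now sum to $\beta_1+s$ and $\beta_2-s$, so $d^s([r])=r-1$. Consider the values of $s$ for which both sums lie in $[0,1]$ and $d^s$ is admissible. They form an interval $[s_-,s_+]$, and $s_-<0<s_+$ because no proper subset is tight for $d$. At each endpoint, either a proper subset is tight, or one of the two column sums equals $0$ or $1$. So by (a), (b) and the second induction, $d^{s_-}$ and $d^{s_+}$ are good, say with constant $K'$. Put
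\[
K:=K'\prod_{i=1}^2\Big(\frac1{\beta_i}+\frac1{1-\beta_i}\Big).
\]

Fix a $d$-system. The vectors of marginals of $K$-bounded distributions form a compact convex set. By the separation theorem, it suffices to find, for each \emph{cost} function $w:\bigcup_iV_i\to\mathbb R$, a $K$-bounded distribution whose expected total cost is at most $\sum_i\E_{\mu_i}w$.

For $i=1,2$, let $A_i\subseteq V_i$ be a set of measure exactly $\beta_i$ consisting of the cheapest points. To arrange this we may split a point into two copies with the same cost and conflicts; merging them afterwards preserves both $K$-boundedness and expected cost. Let $t_i$ be the mean cost on $V_i\sm A_i$. Then
\begin{equation}\label{eq:mean}
\text{every subset of $V_i$ of measure at least $1-\beta_i$ has mean cost at most $t_i$.}
\end{equation}

Replace $V_i\sm A_i$ by one dummy point $*_i$, which has cost $t_i$ and no conflicts. Define $\mu_i^s$ to be $\lambda_i\mu_i$ on $A_i$ and $1-\lambda_i\beta_i$ at $*_i$. With the other spaces unchanged, this is a $d^s$-system for every $s\in[s_-,s_+]$. Take $K'$-bounded couplings for $s_-$ and $s_+$, and mix them in the proportions for which the mean of $s$ is zero. Since $\mu_i^s$ is affine in $s$, the mixture $\pi'$ has marginals $\mu_1^0,\mu_2^0,\mu_3,\dots,\mu_r$. Its expected cost is therefore exactly $\sum_i\E_{\mu_i}w$. Also
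\[
\pi'(x)\le K'\nu_1(x_1)\nu_2(x_2)\prod_{j\ge3}\mu_j(x_j),
\]
where $\nu_i:=\mu_i/\beta_i$ on $A_i$ and $\nu_i(*_i):=1$.

Now sample a tuple from $\pi'$. For $i=1,2$ in turn, if the $i$th entry is $*_i$, replace it by a sample from $\mu_i$ conditioned on having no conflict with the other current entries. We are conditioning on a set of measure at least $1-\beta_i$. So by~\eqref{eq:mean} the expected cost does not increase, and any given $x\in V_i$ is selected with probability at most $\mu_i(x)/(1-\beta_i)$. The final tuple is compatible. Summing over the four possibilities for which entries were replaced shows that its distribution is $K$-bounded.
\end{proof}

\subsection{Exchanging vertices}

The next lemma will overcome all divisibility obstructions.

\begin{lem}\label{lem:exchange}
Let $H$, $d$ and $G$ satisfy the conditions of Theorem~\ref{theo:main} for some $C>0$. Let $x,x'\in V_i$, and let $X$ be a set of fewer than $C$ vertices. Then there is an $(r-1)$-set $Y$ disjoint from $X$ such that $Y+x$ and $Y+x'$ are both transversal copies of $H$.
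\end{lem}

\begin{proof}
For non-empty $S\subseteq[r]\sm\{i\}$, symmetry of $d$ gives
\[
\sum_{j\in S}\Big(2d_{ij}+\sum_{h\in S}d_{hj}\Big)=d(S+i)\le|S|,
\]
so some bracket is at most $1$. Working backwards, we can thus order $[r]\sm\{i\}$ so that $2d_{ij}+\sum_{h\text{ before }j}d_{hj}\le1$ for every $j$. Choose the vertices of $Y$ in this order. At each step at least $C$ vertices of $V_j$ have all the required adjacencies to $x$, $x'$ and the earlier choices.
\end{proof}

\subsection{Partitioning into well-connected sets}

We need a variant of the partition lemmas of Han~\cite{Han} and of Han and Treglown~\cite{HT}.

\begin{lem}\label{lem:partition}
Let $J$ be a sequence of graphs on $N\to\infty$ vertices with independence number at most a constant $m$. Along a subsequence there are constants $q,t$ and partitions $V(J)=Z\cup U_1\cup\dots\cup U_q$ with $|Z|=o(N)$ and $|U_a|=\Omega(N)$, such that any two vertices of the same $U_a$ are joined, for some $s\in[t]$, by $\Omega(N^{s-1})$ walks of length $s$. The implied constant does not depend on the two vertices.
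\end{lem}

\begin{proof}
Consider subsequences with partitions into $q$ parts of size $\Omega(N)$ having $o(N^2)$ edges between different parts. Random vertices, one from each part, form an independent set with high probability, so $q\le m$. Take $q$ maximal. Then for each $\eps>0$ there is $\eps'>0$ such that every division of a part into two sets of size at least $\eps N/2$ cuts at least $\eps'N^2$ edges.

Let $Z_\eps$ be the set of vertices with fewer than $\eps N$ neighbours in their own part. We may assume that $z_\eps:=\lim|Z_\eps|/N$ exists for all rational $\eps>0$. Suppose that all these limits are positive. Choose $\eps_0,\dots,\eps_m$ with $\eps_b\le z_{\eps_a}/(m+1)^2$ whenever $a<b$, and choose $x_a\in Z_{\eps_a}$ uniformly and independently. For $a<b$, the vertices $x_a,x_b$ are equal or adjacent with probability at most $\eps_b/z_{\eps_a}+o(1)$. So some outcome is an independent set of size $m+1$, a contradiction. We may thus fix $\eps$ with $z_\eps=0$. Put $Z:=Z_\eps$.

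Let $x,x'\notin Z$ lie in the same part $U$. Let $R_1$ be the neighbourhood of $x$ in $U$, and obtain $R_{s+1}$ from $R_s$ by adding all vertices of $U$ with at least $\eps'N/2$ neighbours in $R_s$. While $|U\sm R_s|\ge\eps N/2$, each step adds at least $\eps'N/2$ vertices. So after a bounded number of steps $x'$ has at least $\eps N/2$ neighbours in $R_s$. By induction and the pigeonhole principle, each vertex of $R_s$ is reached from $x$ by $\Omega(N^{s'-1})$ walks of some length $s'\le s$. The same then holds for $x'$ with $s'\le s+1$. Removing $Z$ from the parts gives the sets $U_a$.
\end{proof}

\subsection{Rounding fractional matchings}

We use Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{theo}[\cite{Kahn}]\label{theo:kahn}
For every $r$ and $\eps>0$ there is $\gamma>0$ with the following property. If $f$ is a fractional matching of an $r$-graph, and the edges containing any two given vertices have total weight at most $\gamma$, then there is a matching of size at least $(1-\eps)\sum_ef(e)$.
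\end{theo}

A spread fractional matching of small total weight can be rounded more accurately.

\begin{lem}\label{lem:round}
Consider a sequence of $r$-partite $r$-graphs with classes of size $n$, whose edges are coloured with a fixed number $p$ of colours. Let $f$ be a spread fractional matching of total weight $o(n)$, with weight $y_\tau$ on colour $\tau$. Then the support of $f$ contains a matching with between $y_\tau-2^{pr}-2^p$ and $y_\tau$ edges of each colour $\tau$.
\end{lem}

\begin{proof}
Discard edges of weight zero. Put $N:=p2^{pr}$ and $\eta:=1/(2rN)$. Let $P(v)$ be the set of colours having weight at least $\eta$ at $v$. An edge of colour $\tau$ is \emph{anchored} if it contains a vertex $v$ with $\tau\in P(v)$, and we then fix one such $v$ as its \emph{anchor}.

Group the unanchored edges $(v_1,\dots,v_r)$ according to their colour and the sets $P(v_1),\dots,P(v_r)$. There are at most $N$ groups, and each has weight less than $\eta$ at every vertex. Process the groups in order of increasing weight, greedily taking $\lfloor y\rfloor$ edges from a group of weight $y$. While we do this at most $rNy$ vertices have been used. They block weight at most $y/2$ of the group, so the chosen edges can be kept disjoint.

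For a non-empty set $P$ of colours let $Y_P:=\{v:P(v)=P\}$, and let $y_{\tau,P}$ be the weight of the edges of colour $\tau$ with anchor in $Y_P$. Since $|e\cap Y_P|$ is constant on each group, the number of vertices of $Y_P$ used so far is at most
\[
\sum_{e\text{ unanchored}}f(e)|e\cap Y_P|\le|Y_P|-\sum_{\tau\in P}y_{\tau,P}.
\]
We may therefore reserve $\lfloor y_{\tau,P}\rfloor$ unused vertices of $Y_P$ for each $\tau\in P$, all distinct. Extend each in turn to an edge of its colour, avoiding the $o(n)$ other used or reserved vertices. This is possible because $f$ is spread. For each colour we have rounded down at most $2^{pr}+2^p$ numbers.
\end{proof}

\subsection{Regularity and absorption for cycles}

The tools in this subsection are needed only for Theorem~\ref{theo:cycle}. In a $C_k$-partite graph, \emph{cycle} will always mean a transversal copy of $C_k$. A \emph{perfect fractional tiling} is a perfect fractional matching of the hypergraph of cycles.

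\begin{lem}[{\cite[Section 2]{EM}}]\label{lem:absorb}
Let $k\ge4$ and $1/n\ll\sigma\ll1/k$, and let $G$ be $C_k$-partite with classes of size $n$ and $\delta^*(G)\ge(1+\frac1k)\frac n2$. Then there is a set $A$ with the same number $z\le\sigma n$ of vertices in each class such that, if $G-A$ has $n-z-\sigma^2n$ disjoint cycles, then $G$ has a perfect transversal $C_k$-tiling.
\end{lem}

\begin{prop}\label{prop:reduced}
Let $1/n\ll\xi,1/k$, and let $G$ be $C_k$-partite with classes of size $n$. For some $\ell\ge1/\xi$ there are disjoint clusters of equal size, $\ell$ in each class, covering all but at most $\xi n$ vertices of each class, and a $C_k$-partite graph $R$ on the clusters, with the following properties.
\begin{enumerate}[(R1)]
\item $\delta^*(R)/\ell\ge\delta^*(G)/n-\xi$.
\item All but at most $\xi n^2$ edges of $G$ join clusters which are adjacent in $R$.
\item If $R$ has a perfect fractional tiling, then $G$ has $(1-\xi)n$ disjoint cycles.
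\item If $R$ has a fractional matching with weight at least $\theta\ell$ between each two consecutive classes, then $G$ has a matching with at least $(\theta-\xi)n$ edges between each two consecutive classes.
\end{enumerate}
\end{prop}

\begin{proof}
Apply the multipartite degree form of the Regularity Lemma (see~\cite[Section 2.5]{MMS}) with regularity parameter $\eps$ and density parameter $\gamma$, where $\eps\ll\gamma\ll\xi,1/k$. The reduced graph $R$ satisfies (R1) and (R2). Let $L$ be the cluster size. For each cycle or edge of $R$ of weight $w$, greedily choose $\lfloor(1-\xi/2)wL\rfloor$ disjoint copies in the corresponding clusters. At least $\xi L/2$ vertices of each cluster stay unused, so regularity always supplies the next copy. As $\ell$ is bounded in terms of $\eps$ and $k$, this gives (R3) and (R4).
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

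We combine Theorem~\ref{theo:coupling} with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, in the lattice-based form of Han~\cite{Han}; see also~\cite{KMgeo}.

Suppose that the theorem fails for $H$ and $d$. Then there is a sequence of counterexamples $G$ with $C\to\infty$, and hence $n\to\infty$. Let $\K$ be the $r$-graph of transversal copies of $H$ in $G$. We shall find a perfect matching in $\K$. When we apply Theorem~\ref{theo:coupling}, the conflicts are the non-edges of $G$ in the pairs $(V_i,V_j)$ with $ij\in E(H)$.

\medskip\noindent\emph{Step 1: Find a fractional tiling and partition the vertices.}
Theorem~\ref{theo:coupling}, applied to the uniform measures, gives a perfect fractional matching $f_0$ of $\K$ with $f_0\le Kn^{1-r}$. Call an edge $e$ \emph{heavy} if $f_0(e)\ge n^{1-r}/2$. Every vertex lies in at least $n^{r-1}/(2K)$ heavy edges.

Put $m:=\lceil4K\rceil$. Define a graph $J$ by joining two vertices $x,x'$ of the same class if there are at least $n^{r-1}/m^2$ sets $Y$ of size $r-1$ for which $Y+x$ and $Y+x'$ are both heavy. Since $m/(2K)-\binom m2/m^2>1$, inclusion--exclusion shows that any $m$ vertices of one class span an edge of $J$. So Lemma~\ref{lem:partition} gives $t$ and a partition $Z,U_1,\dots,U_q$. Each $U_a$ lies within one class.

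For $W\subseteq V(G)$ put $\ib(W):=(|W\cap U_a|)_{a\in[q]}$. The \emph{type} of an $r$-set $e$ is $\ib(e)$. The edges of $\K$ have at most $p:=2^q$ types. Fix a type $\tau^*$ on which $f_0$ has weight $\Omega(n)$. As $|Z|=o(n)$, this type uses a part $U_i^*\in\{U_1,\dots,U_q\}$ in each class $V_i$.

\medskip\noindent\emph{Step 2: Reserve a bounded number of switches.}
Define constants
\[
c:=2^{pr}+2^p,\qquad c_0:=(r+1)pc,\qquad b^*:=p(c_0+1)+c_0.
\]
A \emph{switch} for $U_a\subseteq V_i$ consists of distinct vertices $x\in U_i^*$ and $x'\in U_a$ and an $(r-1)$-set $Y$ with $Y+x,Y+x'\in\K$. Since $C\to\infty$, Lemma~\ref{lem:exchange} lets us choose disjoint switches, at least $b^*$ for each part, with exactly $qb^*$ in total for the parts of each class. Let $X$ be their vertex set. It has bounded size and meets all classes equally. Put $n':=n-|X|/r$.

\medskip\noindent\emph{Step 3: Repair the fractional tiling.}
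Let $f_1$ be the restriction of $f_0/2$ to $\K-X$. For $v\notin X$ put $\rho(v):=1-\sum_{e\ni v}f_1(e)$, so that $\frac12\le\rho(v)\le\frac12+O(1/n)$. The sum $\Lambda$ of $\rho$ over $V_i\sm X$ does not depend on $i$. The measures $\mu_i:=\rho/\Lambda$ on $V_i\sm X$ give each point mass at most $1/n+O(n^{-2})$. Since $C\to\infty$, for $ij\in E(H)$ we have
\[
(d_{ij}n-C)\big(1/n+O(n^{-2})\big)\le d_{ij},
\]
so these measures form a $d$-system. Let $\pi$ be a $K$-bounded coupling. Then $f:=f_1+\Lambda\pi$ is a spread perfect fractional matching of $\K-X$, and $f(e)\ge n^{1-r}/4$ for every heavy edge $e$ avoiding $X$.

Let $y_\tau$ be the weight of $f$ on type $\tau$. We may assume that each type is either \emph{common}, with $y_\tau=\Omega(n)$, or \emph{rare}, with $y_\tau=o(n)$. The type $\tau^*$ is common, edges meeting $Z$ have rare types, and every $U_a$ is used by some common type. Let $\mathcal L\subseteq\Z^q$ be the lattice generated by the common types.

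\medskip\noindent\emph{Step 4: Delete a small matching to cover $Z$ and ensure divisibility.}
Apply Lemma~\ref{lem:round} to the restriction of $f$ to the rare types, with types as colours. We have $|Z\sm X|=\sum_\tau y_\tau(r-\|\tau\|_1)$, so the resulting matching misses at most $rpc$ vertices of $Z\sm X$. Cover these greedily by further disjoint edges of $\K-X$. Let $W_0$ be the set of uncovered vertices outside $X$.

Since $\ib(V(G)\sm X)=\sum_\tau y_\tau\tau$, the vector $\ib(W_0)$ differs from $\sum_{\tau\text{ common}}y_\tau\tau$ by at most $c_0$ in each coordinate. Hence
\[
\mathbf b:=\sum_{\tau\text{ common}}(\lceil y_\tau\rceil+c_0)\tau-\ib(W_0)
\]
has integer coordinates $b_a\in[0,b^*]$. The set $W_0$ avoids $Z$ and meets all classes equally, so the sum $b$ of the $b_a$ over the parts of a class is the same for all classes.

In $b_a$ of the switches for $U_a$, add $Y+x$ to the matching and release $x'$. In all other switches, add $Y+x'$ and release $x$. Let $W$ consist of $W_0$ and the released vertices. Our matching covers exactly $V(G)\sm W$, which has size $o(n)$. Moreover $W\cap Z=\emptyset$ and
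\[
\ib(W)=\ib(W_0)+\mathbf b+(qb^*-b)\tau^*\in\mathcal L.
\]
It remains to find a perfect matching of $\K[W]$.

\medskip\noindent\emph{Step 5: Count absorbers.}
Put $\ell:=rt$. A \emph{list} is a sequence of $\ell$ edges of $\K$. In a \emph{random list} the edges are drawn independently from the distribution $f/n'$. A list \emph{absorbs} an $r$-set $T$ if its edges and $T$ are pairwise disjoint and their union spans a perfect matching of $\K$. We claim that there is a constant $\gamma>0$ such that each $r$-set $T$ of common type is absorbed by a random list with probability at least $\gamma$.

Write $T=\{v_1,\dots,v_r\}$ with $v_i\in V_i$. Choose one of the $\Omega(n^r)$ edges $e=\{u_1,\dots,u_r\}$ of the same type. For each $i$ choose a walk $v_i=x_{i,0},x_{i,1},\dots,x_{i,s_i}=u_i$ in $J$ as in Lemma~\ref{lem:partition}. By the pigeonhole principle we may assume that the lengths $s_i$ do not depend on $e$. For each step choose a set $Y_{i,j}$ such that $Y_{i,j}+x_{i,j-1}$ and $Y_{i,j}+x_{i,j}$ are heavy. Form a list from the edges $Y_{i,j}+x_{i,j}$, padded to length $\ell$ with arbitrary heavy edges.

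These choices give $\Omega(n^{r\ell})$ distinct lists. All but $O(n^{r\ell-1})$ of them consist of disjoint edges avoiding $T\cup X$. Each such list absorbs $T$, as we see by using $e$, the edges $Y_{i,j}+x_{i,j-1}$ and the padding. By Step~3 each has probability $\Omega(n^{-r\ell})$, which proves the claim. We may also assume that $y_\tau\ge\gamma n$ for every common $\tau$.

\medskip\noindent\emph{Step 6: Complete the tiling.}
Let $\K'$ consist of the edges of common type inside $W$. These carry all but $o(n)$ of the weight of $f$. Fix a sufficiently small constant $\alpha>0$; the constants implied in $O(\alpha^2n)$ below do not depend on $\alpha$.

Draw $\alpha n$ independent random lists. Call a list \emph{clean} if each of its edges belongs to $\K'$ and is disjoint from all other sampled edges. Two samples meet with probability at most $r/n'$. So by Markov's inequality, with probability at least $\frac12$ only $O(\alpha^2n)$ lists are not clean. By Chernoff's inequality, with high probability every $r$-set of common type is absorbed by at least $\gamma\alpha n/2$ lists, and every common type is the type of the first edge of at least $\gamma\alpha n/2$ lists.

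For $v\notin X$ let $g(v)$ be the weight under $f$ of the edges $e\ni v$ for which $e\sm\{v\}$ meets no sampled edge. One sample meets $e\sm\{v\}$ with probability $(r-1)/n+O(n^{-2})$, so $\E g(v)=\theta+o(1)$, where $\theta:=\exp(-\alpha\ell(r-1))$. Changing one sample changes $g(v)$ by $O(1/n)$. By the bounded differences inequality, with high probability $g(v)=\theta+o(1)$ for all $v\notin X$. Fix an outcome with all these properties.

Let $W'$ be the set of vertices of $W$ in no sampled edge. Dividing $f$ by $\max_vg(v)$ gives a spread fractional matching of $\K'[W']$ of total weight $|W'|/r-o(n)$. By Theorem~\ref{theo:kahn}, some matching of $\K'[W']$ covers all but $o(n)$ vertices of $W'$. Together with the edges of the clean lists, it covers all of $W$ except for a set $W''$ of size $O(\alpha^2n)$.

All these edges have common type, so $\ib(W'')\in\mathcal L$. By expressing a fixed basis of $\mathcal L$ in terms of the common types, we can write $\ib(W'')=\sum_{\tau\text{ common}}z_\tau\tau$ with integers $z_\tau=O(\alpha^2n)$. For each $\tau$ with $z_\tau<0$, take $|z_\tau|$ clean lists whose first edge has type $\tau$, and move the vertices of those first edges into $W''$. Now $W''$ can be partitioned into $O(\alpha^2n)$ sets of common type. As $\alpha$ is small, we can absorb these sets using distinct clean lists which are still intact. This gives a perfect matching of $\K[W]$, a contradiction. \qed

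\section{Proof of Theorem~\ref{theo:cycle}}\label{sec:cycle}

Sharpness is shown in Section~\ref{sec:construct}. Fix $k\ge4$, put $d:=\frac{k-1}{2k}$, and suppose that there is a sequence of counterexamples $G$ with $n\to\infty$. Each vertex has at most $dn$ non-neighbours in each adjacent class. Classes are indexed modulo $k$.

A pair of sets of linear size in consecutive classes is \emph{almost empty} if its density is $o(1)$, and \emph{almost complete} if its density is $1-o(1)$. Counting non-edges gives the following fact, both in $G$ and in the reduced graph of Step~1.
\begin{itemize}
\item[(F)] If $(X,Y)$ is almost empty and $Y$ makes up a $(d+o(1))$-fraction of its class, then $X$ is almost complete to the rest of that class.
\end{itemize}

\noindent\emph{Step 1: Obtain dual weights in a reduced graph.}
Apply Lemma~\ref{lem:absorb} with $\sigma\to0$ sufficiently slowly, and apply Proposition~\ref{prop:reduced} to $G-A$ with $\xi=\sigma^2$. The graph $R$ has classes of size $\ell\to\infty$. For some integer $D=d\ell+o(\ell)$, each of its vertices has at most $D$ non-neighbours in each adjacent class. By (R3) it has no perfect fractional tiling. So Farkas' Lemma gives weights $w$ on $V(R)$ with positive total such that every cycle has weight at most $0$.

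Let $A_i$ consist of the $2D$ heaviest vertices of class $i$, let $t_i$ be the next largest weight in that class, and put $u:=w-t_i\ge0$ on $A_i$. Call a subset of $\bigcup_iA_i$ \emph{compatible} if it has at most one vertex in each class and its vertices in consecutive classes are adjacent. A compatible set $P$ extends greedily to a cycle, using a vertex of weight at least $t_i$ in each missing class $i$. Hence
\[
u(P)\le-\sum_it_i<\frac1\ell\sum_iu(A_i).
\]
In particular $u$ is not identically zero. Scale it so that its means $a_i$ on the sets $A_i$ sum to $k$. Then
\begin{equation}\label{eq:weight}
u(P)\le2Dk/\ell=k-1+o(1)\qquad\text{for every compatible }P,
\end{equation}
and so $u$ is bounded.

By Hall's theorem each $R[A_j,A_{j+1}]$ has a perfect matching $M_j$. The matchings $M_{i+1},\dots,M_{i+k-2}$ form $2D$ paths from $A_{i+1}$ to $A_{i-1}$, which we call \emph{$i$-paths}. Their mean $u$-weight is $k-a_i$. So~\eqref{eq:weight} gives $a_i\ge1-o(1)$ for all $i$, and therefore $a_i=1+o(1)$. Choose $p_i\in A_i$ with $u(p_i)\ge\frac12$, and let $X_i^\pm$ be its set of non-neighbours in $A_{i\pm1}$. We shall use the following observation three times.
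\begin{itemize}
\item[$(*)$] Let $y=(y_{i+1},\dots,y_{i-1})$ be a random sequence which is a path with high probability, and in which each $y_j$ is uniform on $A_j$. Then with high probability $u(y)=k-1+o(1)$ and exactly one of the events $y_{i+1}\in X_i^+$ and $y_{i-1}\in X_i^-$ occurs. Also $|X_i^\pm|=D-o(\ell)$.
\end{itemize}
Indeed, $\E u(y)=k-1+o(1)$, so the first assertion follows from~\eqref{eq:weight}. By~\eqref{eq:weight} again, $p_i$ is not adjacent to both ends of a path of this weight. So the union of the two events has probability $1-o(1)$. Each has probability at most $\frac12$, and the other assertions follow.

\medskip\noindent\emph{Step 2: Split each $A_j$ into two halves.}
Fix $j$ and put $i:=j-1$. Let $X:=X_i^+\subseteq A_j$, and let $X'$ consist of the vertices of $A_{j+1}$ whose $i$-path ends in $X_i^-$. These sets have size $D-o(\ell)$ and do not depend on $M_j$. Let $s-1$ be the largest number of edges between $X$ and $X'$ in a perfect matching of $R[A_j,A_{j+1}]$. Taking $M_j$ to attain this number, and applying $(*)$ to a random $i$-path, we find that $s=o(\ell)$.

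If $R[X,X']$ has no matching of size $s$, then $(X,X')$ is almost empty. If it has one, then this matching does not extend to a perfect matching. Hall's theorem then gives non-empty subsets of $A_j$ and $A_{j+1}$, of total size more than $2D-s$, with no edges between them. Each has size at most $D$. In either case we have an almost empty pair of sets of size $D-o(\ell)$. Adjusting their sizes and using (F), we obtain $P_j\subseteq A_j$ and $Q_{j+1}\subseteq A_{j+1}$ of size $D$ such that $(P_j,Q_{j+1})$ and $(A_j\sm P_j,A_{j+1}\sm Q_{j+1})$ are almost complete.

Now fix any $i$. Choose $y_{i+1}\in A_{i+1}$ uniformly. Given $y_j$, choose $y_{j+1}$ uniformly from $Q_{j+1}$ if $y_j\in P_j$, and from $A_{j+1}\sm Q_{j+1}$ otherwise, until $y_{i-1}$ has been chosen. Then $(*)$ applies. Write $\chi_S$ for the $\pm1$-valued indicator of $S$, and $\langle\cdot,\cdot\rangle$ for the inner product under the uniform measure on the relevant set $A_j$. Every function $\phi$ on $A_{j+1}$ satisfies
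\[
\E\big(\phi(y_{j+1})\mid y_j\big)=\langle1,\phi\rangle+\chi_{P_j}(y_j)\langle\chi_{Q_{j+1}},\phi\rangle.
\]
Using this to compute $\E\,\chi_{X_i^+}(y_{i+1})\chi_{X_i^-}(y_{i-1})$, we deduce from $(*)$ that
\[
\langle\chi_{X_i^+},\chi_{P_{i+1}}\rangle\,\langle\chi_{Q_{i-1}},\chi_{X_i^-}\rangle\prod_{j=i+2}^{i+k-2}\langle\chi_{Q_j},\chi_{P_j}\rangle=-1+o(1).
\]
So every factor has absolute value $1-o(1)$. Since $k\ge4$, the factor with $j=i+2$ is present. Thus each $Q_j$ agrees with $P_j$ or with $A_j\sm P_j$ up to $o(\ell)$ vertices.

Call $P_j$ and $A_j\sm P_j$ the \emph{halves} of $A_j$. We have shown that each half of $A_j$ is almost complete to a half of $A_{j+1}$, its \emph{successor}, in such a way that taking successors permutes the $2k$ halves.

\medskip\noindent\emph{Step 3: Identify the extremal structure.}
Choose a half of $A_{i+1}$ at random, and then independent uniform vertices in it and in its next $k-2$ successors. By $(*)$, for either starting half their total $u$-weight is $k-1+o(1)$ with high probability. By independence and boundedness, $u$ has variance $o(1)$ on each half $B$. We may assume that its mean on $B$ tends to a limit $\bar u(B)$. The values of $\bar u$ on any $k-1$ successive halves sum to $k-1$.

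Suppose that $\bar u(B)>0$, and let $B'$ be the $(k-1)$st successor of $B$. With high probability, random vertices of the $k$ halves from $B$ to $B'$ form a path of weight $k-1+\bar u(B)+o(1)$. By~\eqref{eq:weight} its ends are not adjacent. Hence $(B,B')$ is almost empty, and in particular $B$ is not the successor of $B'$.

Some half has $\bar u(B)>0$, so the successor permutation has a single orbit of length $2k$. Label the halves in order as $B_h$, $h\in\Z_{2k}$, with $B_h$ in class $h$. Then $\bar u(B_h)=\bar u(B_{h+k-1})$ for all $h$. Note that $\gcd(k-1,2k)$ is $1$ for even $k$ and $2$ for odd $k$. For odd $k$, we may shift all labels by $k$ so that $\bar u(B_h)>0$ for even $h$.

Replacing clusters by their vertices and using (R2), we obtain disjoint sets $B_h\subseteq V_h$ of size $dn+o(n)$ in $G$. The pair $(B_h,B_{h+k-1})$ is almost empty for all $h$ if $k$ is even, and for all even $h$ if $k$ is odd.

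\medskip\noindent\emph{Step 4: Reduce to two cases.}
We claim that one of the following holds along a subsequence.
\begin{enumerate}[(I)]
\item There are disjoint sets $B_h\subseteq V_h$, $h\in\Z_{2k}$, of size $dn+o(n)$, such that every $(B_h,B_{h+k-1})$ is almost empty.
\item The length $k$ is odd, and there are sets $B_j\subseteq V_j$, $j\in\Z_k$, of size $dn+o(n)$, such that every $(B_j,B_{j+1})$ is almost empty. Moreover $G-\bigcup_jB_j$ has a matching $M$ with $n/k+\Omega(n)$ edges between each two consecutive classes.
\end{enumerate}
For even $k$, Step~3 gives (I). For odd $k$, the sets with even index give sets $B_j$ as in the first sentence of (II), and we may take them to have equal size. The graph $G-\bigcup_jB_j$ has classes of size $(1-d)n+o(n)$, and each of its pairs has minimum degree at least $n/k-o(n)$. Apply Proposition~\ref{prop:reduced} to it with $\xi\to0$ slowly. We obtain a graph $R'$, whose class size we again call $\ell$, with $\delta^*(R')\ge(\theta-o(1))\ell$. Here $\theta:=2/(k+1)\le\frac13$.

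If $R'$ has a fractional matching with weight $(\theta+\Omega(1))\ell$ between each two consecutive classes, then (R4) gives (II). Otherwise linear programming duality gives numbers $s_j\ge0$ with sum $1$, and a function $g:V(R')\to[0,1]$ with total at most $(\theta+o(1))\ell$, such that $g(v)+g(v')\ge s_j$ for every edge $vv'$ between classes $j$ and $j+1$.

Let $c_j$ and $g_j$ be the minimum and the mean of $g$ on class $j$. Considering $(\theta-o(1))\ell$ neighbours in class $j$ of a vertex attaining $c_{j-1}$, we get
\[
g_j\ge\theta(s_{j-1}-c_{j-1})+(1-\theta)c_j-o(1).
\]
Summing over $j$ gives $(1-2\theta)\sum_jc_j\le o(1)$, and shows that all these inequalities are tight up to $o(1)$. So $g_j=\theta s_{j-1}+o(1)$. The same argument in the opposite direction gives $g_j=\theta s_j+o(1)$. Hence $s_j=1/k+o(1)$ for all $j$.

The neighbours considered above carry all but $o(\ell)$ of the weight of class $j$. So $(1-\theta-o(1))\ell$ clusters in each class have weight below $1/(3k)$, and these span no edge of $R'$. As $(1-\theta)(1-d)=d$, they give a second family of sets of size $dn+o(n)$, disjoint from the first, in which consecutive pairs are almost empty. Using this family for the odd indices $h$, we obtain (I).

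\medskip\noindent\emph{Step 5: Find the tiling in case (I).}
Put $T_j:=V_j\sm(B_j\cup B_{j+k})$ for $j\in\Z_k$. By (F), each $B_h$ is almost complete to $B_{h\pm1}$ and to $T_{h\pm1}$. Put $\eta:=1/(20k)$, and say that a vertex \emph{sees} a set if it has at least $\eta n$ neighbours there. Every vertex sees at least one of the two sets $B_h$ in each adjacent class.

We reassign all vertices simultaneously. Put $v\in V_j$ in $T_j$ if it sees both $B_{h+1}$ and $B_{h+k-1}$ for some $h\equiv j\pmod k$. Otherwise choose $h\equiv j\pmod k$ such that $v$ sees $B_{h+1}$. Then $v$ does not see $B_{h+k-1}$, so it sees $B_{h-1}$, and so it does not see $B_{h+k+1}$. In this case put $v$ in $B_h$. Only $o(n)$ vertices change sets, and now each $G[B_h,B_{h+k-1}]$ has maximum degree at most $2\eta n$.

If $|B_h|=dn+t$ with $t>0$, then every vertex of $B_{h+k-1}$ has at least $t$ neighbours in $B_h$. This is where we use the exact degree condition. By K\H{o}nig's theorem,
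\begin{equation}\label{eq:matching}
G[B_h,B_{h+k-1}]\text{ has a matching of size at least }\frac{t|B_{h+k-1}|}{2\eta n}\ge2kt.
\end{equation}

Let $\zeta\to0$ slowly. Call a vertex \emph{typical} if it has at most $\zeta n$ non-neighbours in each of the above almost complete pairs containing it. All but $o(n)$ vertices are typical. A \emph{standard} cycle of type $h$ passes through $T_h,B_{h+1},\dots,B_{h+k-1}$. The following cycles can be built greedily, starting with the neighbours of any prescribed vertices, so that all other vertices are typical and avoid any given set of size $o(n)$.
\begin{enumerate}[(a)]
\item A standard cycle through any given vertex. For a vertex of $T_j$ use the type $h$ which placed it there. For a vertex of $B_h$ use type $h-2$.
\item A cycle through $B_h,B_{h+1},\dots,B_{h+k-1}$ containing any given edge of $G[B_h,B_{h+k-1}]$.
\item A cycle through the same sets as a standard cycle of type $h-2$, but with $T_h$ in place of $B_h$.
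\end{enumerate}

A \emph{row} is an orbit of the map $h\mapsto h+k-1$ on $\Z_{2k}$. There is one row for even $k$, and there are two for odd $k$. For a set $X$ with $N$ vertices in each class, define its \emph{excess} in a row $I$ to be the integer
\[
\sum_{h\in I}\big(|X\cap B_h|-dN\big).
\]
Excess is additive over disjoint sets, and is zero for standard cycles. The cycles in (b) and (c) have excess $1$ and $-1$ respectively in the row of $h$, and excess zero in any other row.

Let $s_I=o(n)$ be the excess of $V(G)$ in $I$. If $s_I>0$, then $|B_h|\ge dn+s_I/(2k)$ for some $h\in I$, and~\eqref{eq:matching} supplies $s_I$ disjoint edges within that row. Reserve these edges for all such rows, extend them to disjoint cycles by (b), and delete the cycles. For each row with $s_I<0$, delete $|s_I|$ cycles as in (c). Finally use (a) to delete all remaining atypical vertices. We are left with a set $X$ of typical vertices, with $N=n-o(n)$ in each class, whose excess is zero in every row.

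Let $\mathbf e_h$ be the unit vectors of $\Z^{2k}$, and put $\mathbf p_h:=\mathbf e_{h+1}+\dots+\mathbf e_{h+k-1}$ and $\mathbf b:=(|X\cap B_h|)_h$. Choose integers $x_h=N/(2k)+O(1)$ with sum $N$. The vector $\mathbf b-\sum_hx_h\mathbf p_h$ has entries $o(n)$ and sum zero on each row. It is therefore an integer combination, with coefficients $o(n)$, of the vectors
\[
\mathbf p_h-\mathbf p_{h-1}=\mathbf e_{h+k-1}-\mathbf e_h.
\]
So we can alter each $x_h$ by $o(n)$, keeping their sum, to get $\mathbf b=\sum_hx_h\mathbf p_h$.

Now $X$ splits into $2k$ groups, where group $h$ has $x_h$ vertices in each of $T_h,B_{h+1},\dots,B_{h+k-1}$. The counts in the sets $T_j$ are correct because $\sum_hx_h=N$. Within group $h$, each pair has minimum degree $x_h-o(n)\ge3x_h/4$. Hall's theorem covers $k-1$ of its classes by disjoint paths, and then matches these paths to common neighbours of their ends in the last class. This completes a perfect tiling of $G$, a contradiction.

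\medskip\noindent\emph{Step 6: Find the tiling in case (II).}
Here $k\ge5$. Put $W_j:=V_j\sm B_j$. By (F), the pairs $(B_j,W_{j\pm1})$ are almost complete. Reassign each $v\in V_j$ to $W_j$ if it sees $B_{j-1}$ or $B_{j+1}$, and to $B_j$ otherwise. Again only $o(n)$ vertices change sets, and~\eqref{eq:matching} now holds for the pairs $(B_j,B_{j+1})$. Every vertex of $V_j$ has at least $n/k-o(n)$ neighbours in each of $W_{j\pm1}$. Define typical vertices as before, using the pairs $(B_j,W_{j\pm1})$.

A \emph{standard} cycle of type $j$ now passes through $W_j,W_{j+1}$ and then alternately through $B_{j+2},W_{j+3},\dots,B_{j-1}$. The following cycles can be built greedily, in the same sense as in Step~5.
\begin{enumerate}[(a)]
\item A standard cycle through any given $v\in V_j$. If $v\in W_j$, use type $j$ or $j-1$, according as $v$ was assigned there for seeing $B_{j-1}$ or $B_{j+1}$. If $v\in B_j$, use type $j+1$, first choosing a path through $W_{j-1},v,W_{j+1},W_{j+2}$.
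\item A cycle containing any given edge of $G[B_j,B_{j+1}]$, continuing alternately through $W_{j+2},B_{j+3},\dots,W_{j-1}$.
\item A cycle through the same sets as a standard cycle of type $j$, but with $W_{j+2}$ in place of $B_{j+2}$. Here we first choose a path through $W_j,\dots,W_{j+3}$.
\end{enumerate}
Define excess using the single row $\Z_k$. These cycles have excess $0$, $1$ and $-1$ respectively. As in Step~5, we delete $o(n)$ of them to leave a set $X$ of typical vertices with excess zero.

This time put $\mathbf p_j:=\mathbf e_{j+2}+\mathbf e_{j+4}+\dots+\mathbf e_{j+k-1}\in\Z^k$, so that $\mathbf p_{j+2}-\mathbf p_j=\mathbf e_{j+1}-\mathbf e_{j+2}$. The argument of Step~5 gives integers $x_j=n/k+o(n)$ with sum $|X|/k$ such that $\sum_jx_j\mathbf p_j=(|X\cap B_j|)_j$.

Only $o(n)$ edges of $M$ have been affected by reassignment or deletion. So for each $j$ we may choose $x_j$ edges of $M$ between $X\cap W_j$ and $X\cap W_{j+1}$. Split $X$ into $k$ groups, where group $j$ consists of the ends of these edges together with $x_j$ vertices of each of $B_{j+2},W_{j+3},\dots,B_{j-1}$. After we contract the chosen edges, group $j$ is $C_{k-1}$-partite and each of its pairs has minimum degree $x_j-o(n)$. Hall's theorem tiles it as before. This contradiction completes the proof. \qed

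\section{Lower bound constructions}\label{sec:construct}

The first construction is the usual space barrier. The second is the example of~\cite{J} (see also~\cite{EM}), adapted to all large $n$.

\begin{construct}\label{con:clique}
In the complete $K_s$-partite graph with classes of size $n$, choose a set $B_i$ of size $\lfloor n/s\rfloor+1$ in each class, and delete all edges between these sets.
\end{construct}

Here $\delta^*=\lceil(1-1/s)n\rceil-1$. Each copy of $K_s$ covers at most one of the more than $n$ vertices of $\bigcup_iB_i$, so there is no perfect tiling.

\begin{construct}\label{con:cycle}
Let $n$ be large and put $D:=\lfloor\frac{k-1}{2k}n\rfloor+1$. In the complete $C_k$-partite graph with classes of size $n$, choose disjoint sets $B_h\subseteq V_h$, $h\in\Z_{2k}$, of size $D$. For each $h$ delete all edges between $B_h$ and $B_{h+k-1}$.
\end{construct}

Here $\delta^*=\lceil(1+\frac1k)\frac n2\rceil-1$. A transversal cycle inside $\bigcup_hB_h$ would have to step from $B_h$ to $B_{h+1}$ each time, so it could not close after $k$ steps. Only $k(n-2D)<n$ vertices lie outside this union, so there is no perfect tiling. This proves the last assertion of Theorem~\ref{theo:cycle}.

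If $m_1(H)$ is attained by a clique or a cycle, we use the corresponding construction on its classes and make all other pairs complete. So Theorem~\ref{theo:uniform} is sharp up to the constant for such $H$.

Next, regard $d$ as a non-negative weighting of the pairs of $[r]$, with support $H$. Consider any convex set of weightings which is invariant under permutations of $[r]$ and contains a weighting violating~\eqref{eq:forest} for some $S$. By averaging over the permutations of $S$, it contains a weighting which exceeds $1/|S|$ on every pair in $S$. Construction~\ref{con:clique} shows that the conclusion of Theorem~\ref{theo:main} fails for this weighting. Thus~\eqref{eq:forest} describes the largest convex invariant set on which the theorem holds.

Finally, let $H$ be arbitrary, let $S$ attain $m_1(H)$, and let $m\ge2$ be an integer with $m\ln m\le m_1(H)$. Following Bernshteyn~\cite{B}, delete an independent random perfect matching from each pair of the complete $H$-partite graph with classes of size $m$. The expected number of transversal copies of $H[S]$ through a given vertex of one of its classes is $m^{|S|-1}(1-1/m)^{e(H[S])}<1$. Blowing up a suitable outcome gives arbitrarily large graphs with $\delta^*=(1-1/m)n$ and no perfect tiling. So the term $1/(2m_1(H))$ in Theorem~\ref{theo:uniform} cannot be increased by more than a factor $O(\log(2m_1(H)))$.

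\section{Concluding remarks}

\noindent{\bf Fractional packings of colourings:} Theorem~\ref{theo:coupling} does not need the classes to be large. Suppose that the conflicts along each edge of $H$ form a matching, and take $d_{ij}=1/|V_j|$ for $ij\in E(H)$. We obtain a random correspondence colouring with uniform marginals whenever $\sum_{j\in S}\deg_{H[S]}(j)/|V_j|\le|S|-1$ for all non-empty $S$. In particular the fractional correspondence packing number of $H$ is at most $\lceil2m_1(H)\rceil$, which implies the bound $\Delta(H)+1$ of~\cite{CCDK2}. Arboricity bounds for packing numbers are the subject of~\cite{CCZ2}, and we claim no priority for this special case.

\medskip\noindent{\bf Exact conditions:} We have not determined the threshold for every $H$. Our proof also gives no explicit value of $C$, and for $H=K_r$ the theorem of Keevash and Mycroft~\cite{KM} is more precise than Theorem~\ref{theo:uniform}. Put $D_{ij}:=n-\delta_{ij}(G)$. Does the condition
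\[
\sum_{ij\in E(H[S])}D_{ij}\le\lfloor n/2\rfloor(|S|-1)\qquad\text{for all non-empty }S\subseteq[r]
\]
force a perfect transversal $H$-tiling for every $n$? A positive answer would give both the corrected form of Fischer's conjecture and H\"aggkvist's conjecture with no assumption on the size of the classes.

\end{document}
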